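\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Tk}{\mathcal T}
\newcommand{\Dk}{\mathcal D}
\newcommand{\Ok}{\mathcal O}
\newcommand{\Mean}{\mathfrak M}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lam}{\Lambda}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Multiple strong coincidence]{Multiple strong coincidence for non-periodic self-affine tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
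We prove that multiple strong coincidence of a suitable level is equivalent to overlap coincidence for every non-periodic self-affine tiling whose return vectors form a Meyer set. No topological condition is needed, as Akiyama expected. The level can be taken to be at most the number of overlap classes. This bound is optimal up to a constant factor; in particular, level one does not suffice.
\end{abstract}

\section{Introduction}

Whether a self-affine tiling dynamical system has pure discrete spectrum is usually decided by looking for a \emph{coincidence}, a tile shared by two inflated configurations. Dekking \cite{Dekking} did this for substitutions of constant length. His condition has two well-known extensions. \emph{Strong coincidence}, defined by Arnoux--Ito \cite{AI} for Pisot substitutions, compares prototiles in one fixed relative position. \emph{Overlap coincidence}, due to Solomyak \cite{Sol}, compares tiles in all positions produced by return vectors. It characterizes pure discreteness when these vectors form a Meyer set \cite{Sol,LMS}.

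Akiyama--Lee \cite{AL} defined strong coincidence in $\R^d$ and deduced it from overlap coincidence for suitable control points. Akiyama \cite{Aki} obtained a converse by requiring strong coincidence for all suitable control points of the $n$-th power of the substitution, which he called \emph{multiple strong coincidence of level $n$}. His theorem assumes that the tiles are connected and that the tiling is not covered by unbounded connected patches of a single color. He expected that non-periodicity could replace both assumptions \cite[Remark 3.6]{Aki}, and he asked how small $n$ can be, in particular whether $n=1$ is enough \cite[Remark 3.4]{Aki}. We know of no later progress on either question.

In this paper we answer both. The equivalence holds unless the tiling has a non-zero period in whose direction the colors are constant, and $n$ can be taken to be at most the number $N$ of overlap classes (Theorem \ref{Main}). This contains Akiyama's theorem and covers all non-periodic tilings. The exception cannot be omitted, and there are planar tilings with two connected prototiles and arbitrarily large $N$ which require $n\ge N/20$ (Theorem \ref{Sharp}).

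The construction of control points from an overlap of two different colors is Akiyama's. Our main task is to show that such an overlap exists (Proposition \ref{Slide}). For this we use annihilating polynomials and the dilation argument of Tijdeman \cite{Tij} and Kari--Szabados \cite{KS}, applied to spectral measures as in Bhattacharya \cite{Bha}. Annihilators of Delone sets are studied in \cite{HK}. For a single integral self-affine tile, invariant subsets of tori were used by Lagarias--Wang \cite{LW} and An--He \cite{AH}. Our examples are colored versions of tilings with shifted rows, of the kind found in Kenyon \cite{Ken} and in \cite{LW}.

\section{Terminologies}

\subsection{Tiles and tilings}
Let $T_i=(A_i,i)$, $1\le i\le m$, be \emph{prototiles}. The \emph{support} $A_i\subset\R^d$ is compact and is the closure of its interior, and $i$ is the \emph{color}. A \emph{tile} is a translate $T_i+z$, and $z$ is its \emph{position}. A \emph{substitution} $\Omega$ is given by an expansive matrix $Q$ and finite sets $\Dk_{ji}\subset\R^d$ with
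\[
\Omega(T_i+z)=\{T_j+Qz+a : a\in\Dk_{ji},\ j\le m\},\qquad
QA_i=\bigcup_j\,(A_j+\Dk_{ji}),
\]
where the pieces have disjoint interiors. We put $q=|\det Q|$. A \emph{self-affine tiling} is a repetitive tiling $\Tk$ of finite local complexity with $\Omega(\Tk)=\Tk$, where the matrix $(\#\Dk_{ji})$ is primitive. The boundaries of its tiles have measure zero \cite{Pra}. A \emph{period} is a vector $t$ with $\Tk+t=\Tk$, and $\Tk$ is \emph{non-periodic} if $0$ is its only period.

Let $\Xi$ be the set of \emph{return vectors}, that is, differences of positions of tiles of $\Tk$ with the same color. Let $\Gamma$ be the group it generates. Note that $Q\Xi\subset\Xi$. \emph{We assume throughout that $\Xi$ is a Meyer set}: it is relatively dense and $\Xi-\Xi$ is uniformly discrete. A subgroup $P$ of a free abelian group is \emph{primitive} if the quotient is torsion free. We write $\QQ P$ and $\R P$ for the spans of $P\subset\Gamma$ in $\R^d$.

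\subsection{Control points}
A \emph{tile map of level $n$} chooses a tile $\gamma(T_i)\in\Omega^n(T_i)$ for each $i$, and is extended by $\gamma(T_i+z)=\gamma(T_i)+Q^nz$. The \emph{control point} $c(T)$ is the unique point of $\bigcap_kQ^{-nk}\supp\gamma^k(T)$. Thus $c(\gamma(T))=Q^nc(T)$. Let $\Lam_i$ be the set of control points of the tiles of color $i$ in $\Tk$, and let $\Lam=\bigcup_i\Lam_i$. The control points are \emph{admissible} if $\bigcap_i(A_i-c(T_i))$ has an interior point. The set $\mathcal G=\bigcup_{k\ge0}Q^{-k}\Xi$ of eventual return vectors generates the group $\langle\mathcal G\rangle=\bigcup_{k\ge0}Q^{-k}\Gamma$.

\subsection{Coincidences}
An \emph{overlap} is a pair $\Ok=(U,V)$ of tiles whose supports share an interior point. Its \emph{class} is its translation class. It is \emph{monochrome} with \emph{displacement} $v$ if $V=U+v$, and it is a \emph{coincidence} if $V=U$. Its \emph{descendants of depth $k\ge0$} are the overlaps in $\Omega^k(U)\times\Omega^k(V)$. For almost every $x\in\supp U\cap\supp V$, exactly one of them contains $Q^kx$ in both tiles. We call it the descendant \emph{at $x$}.

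The \emph{overlaps of $\Tk$} are those of the form $(U,V-y)$ with $U,V\in\Tk$ and $y\in\Xi$. By the Meyer property they form a finite number $N$ of classes. These are the vertices of the \emph{overlap graph}, whose edges lead to descendants of depth one. We say that $\Tk$ admits \emph{overlap coincidence} if each overlap of $\Tk$ has a coincidence among its descendants. A strongly connected component of a directed graph is \emph{terminal} if no edge leaves it.

Admissible control points admit \emph{strong coincidence} if, for all $i$ and $j$, the overlap $(T_i-c(T_i),T_j-c(T_j))$ has a coincidence among its descendants. Following \cite{Aki}, $\Tk$ satisfies \emph{multiple strong coincidence of level $n$} if this holds for every tile map of level $n$ whose control points are admissible and satisfy $\Lam-\Lam\subset\langle\mathcal G\rangle$. Level $kn$ implies level $n$, since $\gamma^k$ and $\gamma$ have the same control points.

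\section{Strong coincidence and overlap coincidence}

Let $R_i$ be the union of the supports of the tiles of color $i$ in $\Tk$. We call $\Tk$ \emph{striped} if it has a period $t\ne0$ such that $R_i+\R t=R_i$ for all $i$. As in \cite{Aki}, a \emph{rod} is a set of tiles of one color whose union is connected and unbounded, and $\Tk$ is a \emph{rod tiling} if each of its tiles lies in a rod.

\begin{theorem}\label{Main}
Let $\Tk$ be a self-affine tiling of $\R^d$ such that $\Xi$ is a Meyer set. If $\Tk$ is not striped, then the following are equivalent.
\begin{enumerate}
\item $\Tk$ admits overlap coincidence.
\item $\Tk$ satisfies multiple strong coincidence of every level $n\le N$.
\item $\Tk$ satisfies multiple strong coincidence of level $\operatorname{lcm}(1,\dots,N)$.
\end{enumerate}
In particular there is $n\le N$ such that overlap coincidence is equivalent to multiple strong coincidence of level $n$.
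\end{theorem}

\begin{cor}\label{Cor}
The equivalence holds if $\Tk$ is non-periodic. It also holds if the tiles are connected and $\Tk$ is not a rod tiling.
\end{cor}

The second case is the theorem of \cite{Aki}. It follows because, in a striped tiling by connected tiles, the tiles of color $i$ which meet a line $x+\R t\subset R_i$ form a rod.

\begin{theorem}\label{Sharp}
For every odd prime $p$ there is a non-periodic, non-rod self-affine tiling of $\R^2$ with two connected prototiles, with $\Xi$ a Meyer set and $N\le 8p-4$, such that:
\begin{enumerate}
\item it does not admit overlap coincidence;
\item it satisfies multiple strong coincidence of level $n$ whenever $p-1\nmid 2n$, hence for all $n<(p-1)/2$, and in particular for all $n<N/20$.
\end{enumerate}
Forgetting the colors gives a striped self-affine tiling which satisfies multiple strong coincidence of every level but does not admit overlap coincidence.
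\end{theorem}

A \emph{slide} for $\Omega$ is an overlap $(U,U+v)$ with $v\in\Gamma$, all of whose descendants are monochrome with non-zero displacement. Theorem \ref{Main} rests on the following.

\begin{prop}\label{Slide}
If some power of $\Omega$ has a slide, then $\Tk$ is striped.
\end{prop}

Its proof needs two lemmas.

\begin{lemma}\label{Star}
There is a homomorphism $x\mapsto x^*$ from $\Gamma$ to a Euclidean space $H$ with the following properties.
\begin{enumerate}
\item The map $x\mapsto(x,x^*)$ embeds $\Gamma$ as a lattice in $\R^d\times H$.
\item $\Xi^*$ is bounded, and so is $\{(Q^kv)^*:k\ge0\}$ for each $v\in\Gamma$.
\item The kernel $\Gamma_0$ is discrete and $Q\Gamma_0\subset\Gamma_0$. If $P'\subset\Gamma_0$ is a primitive subgroup of $\Gamma$, then $\Gamma\cap\R P'=P'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lagarias \cite[Theorem 3.1]{Lag}, the Meyer property implies that $\Gamma$ is finitely generated and that there is a linear map $L:\R^d\to\Gamma\otimes\R$ such that $x^*:=x\otimes1-Lx$ is bounded on $\Xi$. Let $\pi:\Gamma\otimes\R\to\R^d$ be the natural map, $H=\ker\pi$, and $\tilde Q=Q\otimes1$. A linear map which is bounded on a relatively dense set is zero. Hence $\pi L$ is the identity, which gives (1).

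For the same reason, $Q\Xi\subset\Xi$ implies $\tilde QL=LQ$, so $(Qx)^*=\tilde Qx^*$. The bounded set $\Xi^*$ spans $H$ and is mapped into itself by $\tilde Q$. So the powers of $\tilde Q|_H$ are bounded, and (2) follows.

It is now clear that $\Gamma_0$ is discrete and invariant. Let $f\in\Z[X]$ be the characteristic polynomial of $Q$ on $\Gamma_0$. Its roots have modulus greater than one, so $f(\tilde Q)$ is invertible on $H$. If $x\in\Gamma\cap\R\Gamma_0$, then $f(Q)x=0$, hence $f(\tilde Q)x^*=0$ and $x\in\Gamma_0$. Thus $\Gamma\cap\R P'=\Gamma_0\cap\R P'=P'$.
\end{proof}

\begin{lemma}\label{Ann}
Let $X,H$ be Euclidean spaces, and let $G$ be a discrete subgroup of $X\times H$ which projects injectively to $X$. Write its elements as $v=(\bar v,v^*)$. Let $a:G\to\C$ be a function on whose support $v^*$ is bounded. Suppose that
\[
\sum_{v\in G}a(v)\varphi(x-\bar v)=0\quad\text{a.e.}
\]
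for some non-zero compactly supported $\varphi\in L^1(X)$. Then $h*a=0$ for some non-zero finitely supported $h:G\to\C$.
\end{lemma}

\begin{proof}
Choose $r$ with $|v^*|<r$ on $\supp a$ and $|x|<r$ on $\supp\varphi$. Put $\|v\|=\max(|\bar v|,|v^*|)$ and
\[
F=\{v\in G:\|v\|\le R\},\qquad F'=\{v\in F:\|v\|>R-2r\}.
\]
Since $G$ is a lattice in its span, we can take $R$ so large that $2\#F'<\#F$. Consider the translates $a(\cdot-u)$, $u\in G$. If $|u^*|>R-r$, the restriction of the translate to $F$ is supported in $F'$.

Let $b$ be a linear combination of the remaining translates. It is supported in $\{|v^*|\le R\}$ and satisfies the same equation as $a$. Suppose that $b$ vanishes on $F'$. Then $b\one_F$ is supported in $\{|\bar v|\le R-2r\}$, and $b-b\one_F$ in $\{|\bar v|>R\}$. So $b\one_F$ satisfies the equation by itself. This is a finite relation among distinct translates of $\varphi$, and the Fourier transform gives $b\one_F=0$.

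Therefore the restrictions to $F$ of all translates of $a$ span a space of dimension at most $2\#F'<\#F$. A non-zero linear form vanishing on this space gives $h$.
\end{proof}

We also need a way to record displacements. Let $P'$ be a primitive subgroup of $\Gamma$ and put $P'_l=\Gamma\cap Q^l\QQ P'$. A \emph{$P'$-route} of length $k$ from $i$ to $j$ consists of colors $i=i_0,\dots,i_k=j$ and non-empty sets $E_1,\dots,E_k$, where $E_l$ is the intersection of $\Dk_{i_li_{l-1}}$ with a coset of $P'_l$. We denote the route by the same letter as the direct sum
\[
E=Q^{k-1}E_1+\dots+E_k,\qquad\text{and put}\quad A_E=Q^{-k}(A_j+E).
\]
For fixed $i$ and $k$, the sets $A_E$ partition $A_i$ up to null sets. In a $\Gamma$-route, $E_l$ is the whole of $\Dk_{i_li_{l-1}}$. A displacement $v$ becomes $Qv+a'-a$ when the two tiles are replaced by their subtiles with digits $a$ and $a'$. So induction gives the following.
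\begin{itemize}
\item[(R)] Let $v\in P'$. For almost every $x\in A_i\cap(A_i+v)$, the points $x$ and $x-v$ lie in the same $A_E$, with $E$ a $P'$-route of length $k$, if and only if for each $l\le k$ the descendant of $(T_i,T_i+v)$ at $x$ of depth $l$ is monochrome with displacement in $P'_l$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{Slide}]
We take a slide whose displacements span as small a group as possible, inflate it to a pair of tilings, and show that the difference of these tilings has finite spectrum along that group.

\medskip\noindent\emph{Step 1. A minimal slide.}
For a slide $\Ok$ for $\Omega^n$, let $M(\Ok)\subset\QQ\Gamma$ be the rational span of the vectors $Q^{-nk}v'$, where $k\ge0$ and $v'$ is the displacement of a descendant of depth $nk$. Choose $n$ and $\Ok$ so that $\dim_\QQ M(\Ok)$ is minimal, and replace $\Omega$ by $\Omega^n$. A descendant $\Ok'$ of depth $k$ is a slide with $M(\Ok')\subset Q^kM(\Ok)$, so it is minimal too. If $v$ is the displacement of $\Ok$, that of $\Ok'$ is bounded and lies in $Q^kv+\Xi$. By Lemma \ref{Star}, the descendants therefore form finitely many classes. So we may assume that $\Ok=(U,U+v)$ lies in a terminal component of the graph of its descendants.

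Let $Y$ be the interior of $\supp U\cap\supp(U+v)$. For large $k$, some descendant of depth $k$ has both supports in $Q^kY$, and that descendant has a translate of $\Ok$ among its own descendants. After translating $\Ok$, we may thus assume that it is its own descendant of some depth $n\ge1$ and that both its supports lie in $Q^nY$. Then $0\in Y$ and $Q^nM(\Ok)=M(\Ok)$. Put $P=\Gamma\cap M(\Ok)$ and replace $\Omega$ by $\Omega^n$ again. Then $P\neq0$ is primitive, $QP\subset P$, and
\[
\Tk_1=\bigcup_k\Omega^k(U),\qquad \Tk_2=\bigcup_k\Omega^k(U+v)
\]
are tilings of $\R^d$ fixed by $\Omega$, with the same patches as $\Tk$ up to translation. Every overlap in $\Tk_1\times\Tk_2$ is monochrome with displacement in $P\setminus\{0\}$. Moreover,
\begin{equation}\label{min}
\dim_\QQ M(\Ok')\ge\rank P\quad\text{for every slide $\Ok'$ for $\Omega$.}
\end{equation}

\medskip\noindent\emph{Step 2. Spectral measures.}
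Each tile of $\Tk_1$ or $\Tk_2$ lies in $\Omega^k(T)$ for a unique tile $T$ of the same tiling, its \emph{$k$-th ancestor}. We partition $\Tk_1\cup\Tk_2$ into \emph{strands}: two tiles lie in one strand if, for every $k\ge0$, their $k$-th ancestors have the same color and differ by an element of $P$. Overlapping tiles lie in one strand, because their ancestors overlap. We identify a strand $C$ with its set of positions. Let $\nu_C:\R^d\to\{0,\pm1\}$ be $1$ at the positions of $C$ coming from $\Tk_1$, be $-1$ at those coming from $\Tk_2$, and vanish elsewhere.

Two tiles of the same color lie in one strand exactly when their first ancestors do and their digits are congruent modulo $P$. Hence, for each $k$, the strands of color $j$ are the sets $Q^kC+E$, where $C$ is a strand of some color $i$ and $E$ is a $P$-route of length $k$ from $i$ to $j$. Each strand occurs once in this way, and
\begin{equation}\label{strand}
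\nu_{Q^kC+E}(z)=\sum_{a\in E}\nu_C(Q^{-k}(z-a)),
\end{equation}
with at most one non-zero term.

Fix a Banach limit $\operatorname{Lim}$ and let $B$ be the unit ball. For a bounded function $F$ whose support has a bounded number of points in each unit ball, put
\[
\Mean(F)=\operatorname*{Lim}_{k}\ q^{-k}\sum_{z\in Q^kB}F(z).
\]
This functional is positive and translation invariant, and $\Mean(F\circ Q^{-1})=q^{-1}\Mean(F)$. Summing over the strands $C$ of color $j$, define
\[
\eta_j(v)=\Mean\Big(\sum_C\nu_C(\cdot+v)\,\nu_C\Big),\qquad v\in P .
\]
This function is positive definite. So $\eta_j=\hat\sigma_j$ for a finite positive measure $\sigma_j\neq 0$ on the dual torus $\hat P$, where we write $\hat\tau(v)=\int\xi(v)\,d\tau(\xi)$. For $f$ in the group ring $\C[P]$, put $\hat f(\xi)=\sum_vf(v)\overline{\xi(v)}$. Then
\begin{equation}\label{parseval}
\Mean\Big(\sum_C|f*\nu_C|^2\Big)=\int|\hat f|^2\,d\sigma_j .
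\end{equation}

Call a measure $\tau$ on $\hat P$ \emph{narrow} if $v^*$ is bounded on the support of $\hat\tau$. If $v_0$ is the displacement of $\Ok$, two tiles of one color in $\Tk_1\cup\Tk_2$ differ by an element of $\Xi$ or of $\Xi\pm Q^kv_0$ for some $k$. So $\sigma_j$ is narrow by Lemma \ref{Star}.

Let $S\xi=\xi\circ Q$. This is a surjective endomorphism of $\hat P$ with kernel of order $s=[P:QP]$. Let $\sigma_i^{(k)}$ be the lift of $\sigma_i$ under $S^k$ which gives equal weight to the $s^k$ preimages of each point. Its transform is $\eta_i(Q^{-k}v)$ on $Q^kP$ and zero elsewhere. Computing Fourier coefficients from \eqref{strand}, we obtain
\begin{equation}\label{renorm}
\sigma_j=q^{-k}\sum_i\sum_{E:\,i\to j}w_E\,\sigma_i^{(k)},\qquad
w_E(\xi)=\sum_{a,a'\in E}\xi(a-a')\ge0,
\end{equation}
where $E$ runs over the $P$-routes of length $k$. In particular $S$ maps the support of $\sigma=\sum_j\sigma_j$ into itself, and it maps atoms of $\sigma$ to atoms.

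\medskip\noindent\emph{Step 3. Torsion cosets.}
Let $I_j$ be the ideal of all $f\in\C[P]$ with $\hat f=0$ on $\supp\sigma_j$, and let $\Sigma_j\subset\hat P$ be its zero set. Thus $\Sigma_j$ is the Zariski closure of $\supp\sigma_j$ in $\hat P$. A \emph{torsion coset} is a set
\[
Z(P',\chi)=\{\xi\in\hat P:\ \xi|_{P'}=\chi\},
\]
where $P'\subset P$ is primitive and $\chi$ is a character of $P'$ of finite order. We show that $\Sigma_j$ is a finite union of torsion cosets.

On a given finite window, the translates of the $\nu_C$ show finitely many integer patterns. By \eqref{parseval}, a function $f$ supported in the window lies in $I_j$ if and only if it annihilates the patterns which occur with positive mean. So $I_j$ is generated by elements of $\Z[P]$, and by finitely many of them. Let $K$ be an integer bounding their $\ell^1$-norms.

Let $f\in I_j\cap\Z[P]$ with $\|f\|_1\le K$, and put $f^{[n]}=\sum_vf(v)\delta_{nv}$. For a prime $r>K$ we have $f^{[r]}\equiv f^{*r}\pmod r$ and $|f^{[r]}*\nu_C|\le K<r$. So $f^{[r]}*\nu_C$ vanishes wherever $f^{*r}*\nu_C$ does, and $|f^{[r]}*\nu_C|\le K|f^{*r}*\nu_C|$. Hence $f^{[r]}\in I_j$. By iteration, $f^{[n]}\in I_j$ for all positive $n\equiv1\pmod{K!}$.

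Consequently $\xi\in\Sigma_j$ implies $\xi^n\in\Sigma_j$ for these $n$. The closure of these powers contains the connected component of $\xi$ in the closed group generated by $\xi$, and this component is a torsion coset. So torsion points are dense in $\Sigma_j$. By Laurent's theorem \cite{Lau}, the torsion points of an algebraic subset of an algebraic torus lie in finitely many torsion cosets contained in that subset. The assertion follows.

We call the maximal torsion cosets in $\Sigma_j$ its \emph{components}. A component of dimension zero is an isolated point of $\supp\sigma_j$, hence an atom of finite order.

\medskip\noindent\emph{Step 4. Each component gives a linear relation.}
Let $Z=Z(P',\chi)$ be a component of $\Sigma_i$. We claim that $P'\subset\Gamma_0$ and that
\begin{equation}\label{null}
\sum_{u\in P'}\chi(u)\one_{A_E}(x-u)=0\quad\text{a.e., for every $P'$-route $E$ from $i$.}
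\end{equation}

First let $D$ be a $\Gamma$-route from $i$, and let $C$ be a strand of color $i$. Almost every $x$ lies in one tile of $\Tk_1$ and one tile of $\Tk_2$. They lie in the same strand, and all their descendants are monochrome. By (R) their contributions to $\sum_z\nu_C(z)\one_{A_D}(x-z)$ cancel, so this sum vanishes a.e. It follows that
\begin{equation}\label{etanull}
\sum_{v\in P}\eta_i(v)\one_{A_D}(x-v)=0\quad\text{a.e.}
\end{equation}
This sum is locally finite because $\sigma_i$ is narrow.

Choose $g\in\C[P]$ such that $\hat g$ vanishes on the other components of $\Sigma_i$ but not identically on $Z$. Put $\psi=g*\eta_i$, the transform of $\hat g\sigma_i$. This measure is carried by $Z$, so $\psi(v+u)=\chi(u)\psi(v)$ for $u\in P'$. If $f*\psi=0$, then $f*g\in I_i$, so $\hat f\hat g=0$ on $Z$. Since $Z$ is connected and both factors are analytic,
\begin{equation}\label{noann}
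f*\psi=0\quad\Longrightarrow\quad\hat f=0\text{ on }Z .
\end{equation}
In particular $\psi\ne0$. As $|\psi|$ is $P'$-periodic and $v^*$ is bounded on its support, we get $P'\subset\Gamma_0$.

Put $W'=\R P'$ and $e(t)=\exp(2\pi\sqrt{-1}\,t)$. Let $\Theta$ be the set of $\theta\in\R^d$ with $e(\theta\cdot u)=\chi(u)$ for all $u\in P'$. It is a union of cosets of $W'^\perp$. For $\theta\in\Theta$ define
\[
a(v)=\psi(v)e(-\theta\cdot v),\qquad
\varphi(x)=\int_{W'}e(-\theta\cdot(x+w))\one_{A_D}(x+w)\,dw .
\]
These are functions on $P/P'$ and on $\R^d/W'$ respectively. Equation \eqref{etanull} also holds with $\psi$ in place of $\eta_i$. Multiplying it by $e(-\theta\cdot x)$ and integrating over $W'/P'$ gives $\sum_{v\in P/P'}a(v)\varphi(x-v)=0$ a.e. By Lemma \ref{Star}, $P/P'$ is a discrete subgroup of $(\R^d/W')\times H$ which projects injectively to the first factor.

If $\varphi\ne0$, Lemma \ref{Ann} gives $h\ne0$ with $h*a=0$. Lift $h$ to a set of representatives of $P/P'$ and put $f(v)=h(v)e(\theta\cdot v)$. Then $f*\psi=0$. This contradicts \eqref{noann}, because the functions $\xi\mapsto\xi(v)$, for $v$ in distinct cosets of $P'$, are linearly independent on $Z$. Hence $\varphi=0$, and the Fourier transform
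\[
\widehat{\one_{A_D}}(\theta)=\widehat{\one_{Q^{-k}A_{i_k}}}(\theta)\,
\prod_{l=1}^k\ \sum_{b\in\Dk_{i_li_{l-1}}}e(-\theta\cdot Q^{-l}b)
\]
vanishes on $\Theta$. Here $i_0,\dots,i_k$ are the colors of $D$.

On each coset of $W'^\perp$ in $\Theta$, one of these analytic factors vanishes identically. If it is the $l$-th sum, then by independence of characters so does its subsum over each coset of $Q^lW'$. By Lemma \ref{Star}(3) we have $\Gamma\cap Q^lW'=P'_l$, so these are the subsums over the cosets of $P'_l$. In every case $\widehat{\one_{A_E}}$ has a vanishing factor, for each $P'$-route $E$ with the same colors as $D$. So $\widehat{\one_{A_E}}=0$ on $\Theta$. Expanding the left side of \eqref{null} in a Fourier series along $W'$, we obtain \eqref{null}.

\medskip\noindent\emph{Step 5. Components of positive dimension.}
For tiles $V,V'$ containing $x$, write $V\equiv_xV'$ if all descendants of $(V,V')$ at $x$ are monochrome with displacement in $P$, and one of them is a coincidence. For almost every $x$, this is an equivalence relation on the tiles $T_i+v$, $v\in P$, which contain $x$. Let $Z(P',\chi)$ be a component of $\Sigma_i$ of positive dimension, so that $\rank P'<\rank P$. We claim that
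\begin{equation}\label{cancel}
\sum_{u\in P':\ T_i\equiv_xT_i+y+u}\chi(u)=0\qquad\text{for all $y\in P$ and a.e. $x\in A_i$.}
\end{equation}

There are finitely many $u\in P'$ with $x\in A_i+y+u$. Put $u$ and $u'$ in one block if, for every $k$, the points $x-y-u$ and $x-y-u'$ lie in the same $A_E$, with $E$ a $P'$-route of length $k$. A single large $k$ already determines the blocks. So by \eqref{null} the sum of $\chi$ over each block is zero. It remains to show that, for a.e.\ $x$, the tiles of one block are equivalent under $\equiv_x$.

Suppose not. By (R) and $P'_k\subset P$, there is then $v\in P'$ for which the following set $J$ has positive measure: the set of $x$ such that, for all $k$, the descendant $\Ok_k(x)$ of $(T_i,T_i+v)$ at $x$ of depth $k$ is monochrome with displacement in $P'_k\setminus\{0\}$. By martingale convergence there is $x\in J$ such that the proportion of $J$ in $\{x':\Ok_k(x')=\Ok_k(x)\}$ tends to one. The displacements of the $\Ok_k(x)$ are bounded and lie in $\Gamma_0$. So infinitely many of the $\Ok_k(x)$ are translates of one overlap $\Ok'$.

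Fix $l_0$. Each descendant of $\Ok'$ of depth $l\le l_0$ occupies a fixed positive proportion of $\Ok'$. So, for a large $k$ in our subsequence, the corresponding descendants of $\Ok_k(x)$ all occur at points of $J$. They are therefore monochrome, with non-zero displacements $v'$ satisfying $Q^{-l}v'\in Q^k\QQ P'$. As $l_0$ is arbitrary, $\Ok'$ is a slide with $\dim_\QQ M(\Ok')\le\rank P'$. This contradicts \eqref{min} and proves \eqref{cancel}.

\medskip\noindent\emph{Step 6. Periodic atoms.}
Let $\zeta$ be an atom of $\sigma$ with $S^n\zeta=\zeta$ for some $n\ge1$. We show that $\zeta$ lies in no component of positive dimension of any $\Sigma_i$.

Define $\sigma_j^+$ in the same way as $\sigma_j$, with $|\nu_C|$ in place of $\nu_C$. These measures also satisfy \eqref{renorm}. Put $\alpha_j=\sigma_j(\{\zeta\})$ and $\beta_j=\sigma_j^+(\{1\})$. These numbers are the means over $P$ of $\bar\zeta\hat\sigma_j$ and $\hat\sigma_j^+$, so $\alpha_j\le\beta_j$. By \eqref{renorm} we have $\alpha=K'\alpha$ and $\beta=K^+\beta$, where
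\[
K'_{ji}=(qs)^{-n}\sum_{E:\,i\to j}w_E(\zeta)\ \le\ K^+_{ji}=(qs)^{-n}\sum_{E:\,i\to j}(\#E)^2
\]
and the $P$-routes $E$ have length $n$. The matrix $K^+$ is primitive and $\beta\ne0$, so its Perron--Frobenius eigenvalue is $1$. Pairing $\alpha\le K^+\alpha$ with a positive left eigenvector gives $\alpha=K^+\alpha$. Hence $\alpha>0$ and $K'=K^+$.

This means that $\zeta=1$ on $E-E$ for all $P$-routes of length $n$. Since $\zeta\circ Q^n=\zeta$, the same holds for all lengths divisible by $n$. If $T_i\equiv_xT_i+u$, then by (R) we have $Q^{nk}u\in E-E$ for some $k$ and some $P$-route $E$ of length $nk$. So $\zeta(u)=1$. If $\zeta$ belonged to a component of $\Sigma_i$ of positive dimension, the left side of \eqref{cancel} with $y=0$ would be a non-empty sum of ones, which is impossible.

\medskip\noindent\emph{Step 7. All components are points.}
Let $Z$ be the union of those components of $\Sigma_1,\dots,\Sigma_m$ which have the largest dimension, and suppose that this dimension is positive. Then $\sigma(Z)>0$, since otherwise the smaller components would contain $\supp\sigma$ and hence its Zariski closure. The map $S$ sends $\supp\sigma$, and therefore its Zariski closure $\bigcup_j\Sigma_j$, into itself. It preserves the dimension of torsion cosets, so $SZ\subset Z$.

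The forward orbit of an atom of finite order in $Z$ would contain a periodic atom in $Z$, which Step 6 excludes. So $Z$ contains no component of dimension zero of any $\Sigma_i$.

The restriction of a narrow measure $\tau$ to a component $Z(P',\chi)$ is narrow. Indeed, its transform at $v$ is the mean of $\overline{\chi(u)}\hat\tau(v+u)$ over $u\in P'$, and $P'\subset\Gamma_0$. By repeated restriction and subtraction, $\tau_i=\sigma_i|_Z$ is thus a finite sum of narrow measures, each carried by one component of $\Sigma_i$ of positive dimension.

For $v\in P$ put
\[
\kappa_i^{k}(v)=q^{-k}\sum_j\sum_{E:\,i\to j}\vol(A_j)\,\#\{(a,a')\in E^2:a-a'=Q^kv\},
\]
where $E$ runs over the $P$-routes of length $k$. By (R), this is the measure of the set of $x$ for which $T_i\equiv_xT_i+v$ and the descendant at $x$ of depth $k$ is a coincidence. As $k\to\infty$ it increases to $\kappa_i(v)=\vol\{x:T_i\equiv_xT_i+v\}$. Integrating \eqref{renorm} over $S^{-k}Z\supset Z$, we get
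\begin{equation}\label{mass}
0<\sum_j\vol(A_j)\sigma_j(Z)\le\sum_j\vol(A_j)\sigma_j(S^{-k}Z)
=\sum_i\sum_{v\in P}\kappa_i^k(v)\hat\tau_i(v).
\end{equation}
In the non-zero terms both $v$ and $v^*$ are bounded, uniformly in $k$. So the right side tends to the finite sum $\sum_i\sum_v\kappa_i(v)\hat\tau_i(v)$. But if $\tau$ is narrow and carried by a component $Z(P',\chi)$ of $\Sigma_i$ of positive dimension, then
\[
\sum_{v\in P}\kappa_i(v)\hat\tau(v)=\sum_{y\in P/P'}\hat\tau(y)\sum_{u\in P'}\chi(u)\kappa_i(y+u)=0,
\]
as we see by integrating \eqref{cancel} over $x\in A_i$. So the right side of \eqref{mass} tends to zero, a contradiction.

\medskip\noindent\emph{Step 8. Conclusion.}
We have shown that $\sigma$ is carried by finitely many characters of finite order. They are all trivial on a subgroup $P_0$ of finite index in $P$. Let $t\in P_0$. By \eqref{parseval},
\[
\Mean\Big(\sum_C|\nu_C(\cdot+t)-\nu_C|^2\Big)=0 .
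\]
It follows that, for each $V\in\Tk_1$ and each $k$, the tile $V+t$ belongs to $\Tk_1$ and its $k$-th ancestor has the same color as that of $V$. Indeed, if this failed once, repetitivity applied to a large patch around the $k$-th ancestor of $V$ would make it fail on a relatively dense set of tiles, and the mean would be positive.

So $t$ is a period of $\Tk_1$. Moreover, if $R_i'$ is the union of the tiles of color $i$ in $\Tk_1$, then $Q^kR_i'+t=Q^kR_i'$ for all $k$. The closed set $R_i'$ is thus invariant under $\bigcup_kQ^{-k}P_0$, which is dense in $\R P\ne0$. Hence $\Tk_1$ is striped. So is $\Tk$, which has the same patches.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Akiyama--Lee \cite[Theorem 4.1 of the arXiv version]{AL} proved that, when $\Xi$ is a Meyer set, overlap coincidence implies strong coincidence for all admissible reference points with $\Lam-\Lam\subset\langle\mathcal G\rangle$. So (1) implies (3). We have already seen that (3) implies (2).

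Suppose that (1) fails. Then the overlap graph has a terminal component containing no coincidence. If all its overlaps were monochrome, they would be slides, contrary to Proposition \ref{Slide}. So it contains an overlap $\Ok=(U,V-y)$, with $U,V\in\Tk$ and $y\in\Xi$, whose tiles have colors $i\ne j$. The class of $\Ok$ lies on a cycle of length $n\le N$. That is, some translate $\Ok+t$ is a descendant of $\Ok$ of depth $n$.

From here we follow \cite{Aki}. Since $i\ne j$, there is a tile map of level $n$ with $\gamma(U)=U+t$ and $\gamma(V-y)=V-y+t$. Using primitivity, define it on the other colors so that it follows a shortest path to $\{i,j\}$ in the graph of $\Omega^n$. Then $\gamma^m(T)$ has color $i$ or $j$ for every tile $T$. The points $c(U)$ and $c(V-y)$ both equal the fixed point $c$ of $x\mapsto Q^{-n}(x+t)$. For every tile $T$,
\[
\supp T-c(T)\supset Q^{-nm}\big((\supp U\cap\supp(V-y))-c\big),
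\]
so the control points are admissible. From $Q^{nm}\Lam\subset\Lam_i\cup\Lam_j$ and $c(V)-c(U)=y$ we get $Q^{nm}(\Lam-\Lam)\subset\Gamma$, so $\Lam-\Lam\subset\langle\mathcal G\rangle$. Finally, $(T_i-c(T_i),T_j-c(T_j))=\Ok-c$ has no coincidence among its descendants. So (2) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp}]
Let $b\ge5$ be a primitive root modulo $p$, let $Q=bI$, and put $\mathbb L=p^{-1}\Z\times\Z$. Take the digit set
\[
\Dk=\{(x+s_y,y):x,y\in\{0,\dots,b-1\}\},\qquad s_1=1/p,\quad s_y=0\ \ (y\ne1),
\]
and let $A$ be the compact set with $QA=A+\Dk$. It is the union of the horizontal unit segments with left ends $\sum_{k\ge1}b^{-k}(s_{y_k},y_k)$. So $A$ has area one, lies in $[0,2]\times[0,1]$, and contains the rectangle $[\frac1{p(b-1)},1]\times[0,1]$. Every segment meets this rectangle, so $A$ is connected. It is the closure of its interior, and the pieces of $QA$ have disjoint interiors. For $w\in\mathbb L$, the sets $A$ and $A+w$ share an interior point if and only if $w=(v,0)$ with $|v|<1$.

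Let $T_0,T_1$ have support $A$ and colors $0,1$. Both $\Omega(T_0)$ and $\Omega(T_1)$ have one tile at each position in $\Dk$. All these tiles have color $0$, except that the tile of $\Omega(T_0)$ at $(0,0)$ has color $1$. This substitution is primitive. The point $z=(2,2)/(b-1)$ is interior to $A$, and $T_0-z\in\Omega(T_0-z)$. So $\Tk=\bigcup_k\Omega^k(T_0-z)$ is a self-affine tiling. Since $\Xi\subset\mathbb L$, the set $\Xi$ is Meyer and $N\le4(2p-1)$. By induction, the tiles at a given height in $\Omega^k(T_i)$ have consecutive positions in a coset of $\Z\times0$ which does not depend on $i$.

Let $X_i$ be the set of positions of color $i$ in $\Tk$. Then $X_1=QX_0$. So the tiles of color $1$ are pairwise disjoint, and $\Tk$ is not a rod tiling. Also $X_0\cup X_1=X_0+(\Z\times0)$. If $t$ is a period of $\Tk$, then $Q^{-1}t$ is a period of $X_0$, hence of $\Tk$. Thus $t\in\bigcap_kQ^k\mathbb L=\{0\}$, and $\Tk$ is non-periodic.

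The patch $\Omega(T_0)$ has tiles of color $0$ at $(1,0)$, $(1+1/p,1)$ and $(1,2)$. The first two give the return vector $(1/p,1)$. Subtracting it from the third and comparing with the second gives an overlap of $\Tk$ with displacement $(-2/p,0)$. In a descendant of depth $k$, the positions differ horizontally by $-2b^k/p$ modulo $\Z$, which is never zero. This proves (1). The same argument applies when the colors are forgotten. In that case $(1,0)$ is a period, and strong coincidence is trivial as there is one prototile. This proves the last assertion of the theorem.

To prove (2), let $p-1\nmid2n$. Let $\gamma$ be a tile map of level $n$ with admissible control points $c_i=c(T_i)$ and $\Lam-\Lam\subset\langle\mathcal G\rangle$. If $\gamma(T_0)$ and $\gamma(T_1)$ have the same color, then $\gamma(T_0-c_0)=\gamma(T_1-c_1)$, and we have a coincidence.

Otherwise $\gamma^2(T_i)=T_i+a_i$ with $a_i=(b^{2n}-1)c_i\in\mathbb L$. Put $\delta=c_0-c_1$. The condition on $\Lam-\Lam$ gives $b^k\delta\in\mathbb L$ for some $k$. Since $(b^{2n}-1)\delta\in\mathbb L$ as well, $\delta\in\mathbb L$. By admissibility, $\delta=(v,0)$ with $pv\in\Z$ and $|v|<1$. Then $a_0$ and $a_1$ have the same height, so $(b^{2n}-1)v\in\Z$. But $p\nmid b^{2n}-1$, so $v=0$. Hence $c_0=c_1$, and $\Omega(T_0-c_0)$ and $\Omega(T_1-c_1)$ share a tile. Finally, $N/20\le(8p-4)/20\le(p-1)/2$.
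\end{proof}

\begin{remark}
No non-periodic self-affine rod tiling was known in \cite[Remark 3.1]{Aki}. Such tilings exist, so Corollary \ref{Cor} goes beyond \cite{Aki} even for connected tiles. Take unit squares of colors $0,1$ and $Q=4I$. Give the square $(x,y)$ of $\Omega(T_i)$, $0\le x,y\le3$, the color $x+y\bmod2$, except that $(1,1)$ has color $1$ in $\Omega(T_0)$. The square $(2,2)$ generates a fixed point. Each diagonal with $x-y\not\equiv0\pmod4$ is a rod, and every tile touches such a rod of its own color. The exceptional squares are exactly the squares of color $1$ whose four neighbors have color $1$, and their positions form the set $QX_0+(1,1)$. As in the last proof, the group of periods is invariant under $Q^{-1}$, hence trivial.
\end{remark}

\begin{remark}
The examples of Theorem \ref{Sharp} need two dimensions. We do not know whether level one suffices for the suspension tilings of Pisot substitutions. Nor do our results decide whether a single strong coincidence implies overlap coincidence for irreducible Pisot substitutions.
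\end{remark}

\end{document}
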